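\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sU}{\mathcal{U}}

\title[K-unstable Fano manifolds of small index]{K-unstable Fano manifolds with\\ Picard number one and small index}
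\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a K-unstable Fano fivefold with Picard number one and index two.
We also construct K-unstable Fano manifolds with Picard number one and index three in every even dimension at least four.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{K-stability and the Fano index}
Let $X$ be a Fano manifold with $\Pic(X)=\bZ H$, where $H$ is ample.
The \emph{index} of $X$ is the integer $r$ such that $-K_X=rH$.
Odaka and Okada conjectured that every such $X$ is K-semistable \cite[Conjecture~5.1]{OO13}.
The counterexamples that we know from the literature are:
\begin{enumerate}
\item the quintic del Pezzo fourfold and fivefold, of index $3$ and $4$ \cite{Fuj17};
\item the non-homogeneous horospherical manifolds of \cite{Pas09}, all of index at least $4$ \cite{Del20};
\item a Mukai eightfold, of index $6$ \cite{Kan21}.
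\end{enumerate}
Index two does not occur in this list, and each index occurs only finitely often.

For small index, the known results point towards stability.
Smooth hypersurfaces of dimension $n\geq3$ are K-stable if $r\leq 2$ \cite{Fuj19b,AZ22}, and also if $n\geq r^3$ \cite{AZ23}.
The case $r\leq2$ extends to smooth weighted hypersurfaces \cite{ST}.
The moduli spaces of stable rank two bundles with fixed odd determinant on a curve, which have index two, are K-stable as well \cite{CR26}.
This leaves the following problem.

\begin{problem}\label{prob}
Let $X$ be a Fano manifold with Picard number one and index $r$.
\begin{enumerate}
\item Is $X$ K-semistable if $r\leq 2$?
\item Is $X$ K-semistable if $\dim X$ is large enough in terms of $r$?
\end{enumerate}
\end{problem}

We answer both questions in the negative.
Let $X_m\subset\Gr(m,2m+1)$ be the \emph{odd bisymplectic Grassmannian}, which parametrizes the $m$-dimensional subspaces of $\bC^{2m+1}$ isotropic for two general alternating forms.
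Recall that a Fano manifold is K-unstable exactly when its stability threshold $\delta$ is less than one.

\begin{theorem}\label{thm:two}
The sixfold $X_3$ has a smooth hyperplane section $Y$ such that
\[
\Pic(Y)=\bZ H,\qquad -K_Y=2H,\qquad H^5=61,\qquad \delta(Y)\leq\frac{1647}{1655}.
\]
In particular, $Y$ is K-unstable and has no K\"ahler--Einstein metric.
\end{theorem}

Define the Euler numbers $E_n$ by $\sec t+\tan t=\sum_n E_nt^n/n!$, so that $E_4=5$, $E_6=61$ and $E_8=1385$.

\begin{theorem}\label{thm:three}
Let $m\geq2$ and $n=2m$.
Then $X_m$ is a Fano $n$-fold with Picard number one and index three, and
\[
\delta(X_m)\leq\frac{n(n+1)E_n}{3\bigl(E_{n+2}-(n+1)E_n\bigr)}<\frac{20}{21}.
\]
The middle term tends to $\pi^2/12$ as $m\to\infty$.
\end{theorem}

For $r\geq4$, the odd symplectic Grassmannian of $(r-2)$-planes in $\bC^{2r-3}$ is one of the horospherical examples above, and its index is $r$. Hence:

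\begin{corollary}
Every integer $r\geq2$ is the index of a K-unstable Fano manifold with Picard number one.
\end{corollary}

We do not decide whether index one occurs; see Section~\ref{sect:remarks}.

\begin{remark}
The variety $X_2$ is the quintic del Pezzo fourfold, so the K-instability of $X_2$ is Fujita's theorem \cite{Fuj17}.
Our proof of Theorem~\ref{thm:three} extends his method of blowing up a special linear subspace.
Theorem~\ref{thm:two} uses a weighted blow-up of a point instead.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sect:prelim} states the valuative criterion, compares a manifold with a hyperplane section, and outlines the argument.
Section~\ref{sect:geom} describes $X_m$ and relates its sections to a polytope.
The two theorems are proved in Section~\ref{sect:proof}.
Section~\ref{sect:remarks} contains a numerical check and a comment on index one.

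\begin{convention}
All varieties are complex. A valuation always means $\ord_F$ for a prime divisor $F$ over the variety.
\end{convention}

\section{Preliminaries: valuations and hyperplane sections}\label{sect:prelim}

\subsection{Valuative criterion}
Let $X$ be a projective manifold, $H$ an ample divisor and $v$ a valuation.
We write $A_X(v)$ for the log discrepancy.

\begin{definition}[\cite{BJ20}]
Put $F^tH^0(kH)\coloneqq\{g\mid v(g)\geq t\}$ and
\[
W_k(v)\coloneqq\sum_{t=1}^{\infty}\dim F^tH^0(kH),\qquad
S(H;v)\coloneqq\lim_{k\to\infty}\frac{W_k(v)}{k\,h^0(kH)}.
\]
The limit exists by \cite{BJ20}. If $-K_X=rH$, the \emph{stability threshold} is
\[
\delta(X)=\inf_v\frac{A_X(v)}{r\,S(H;v)}.
\]
\end{definition}

For linearly independent sections $g_1,\dots,g_l$ of $kH$, the definition gives
\begin{equation}\label{eq:indep}
W_k(v)\geq v(g_1)+\dots+v(g_l).
\end{equation}

\begin{theorem}[\cite{Fuj19a,Li17,BJ20}]
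A Fano manifold $X$ is K-semistable if and only if $\delta(X)\geq1$.
\end{theorem}

\subsection{Hyperplane sections}
The following is a version of the usual weight count for a divisor in a test configuration.

\begin{proposition}\label{prop:section}
Let $n=\dim X\geq2$, and let $Y=\{s=0\}\in|H|$ be smooth.
Let $v$ and $v_Y$ be valuations of $X$ and $Y$ such that $v_Y(g|_Y)\geq v(g)$ for all $k$ and all $g\in H^0(X,kH)$. Then
\[
S(H|_Y;v_Y)\geq\frac{(n+1)S(H;v)-v(s)}{n}.
\]
\end{proposition}

\begin{proof}
The restriction map sends $F^tH^0(X,kH)$ into $F^tH^0(Y,kH)$, and its kernel on this space is $s\cdot F^{t-v(s)}H^0(X,(k-1)H)$. Summing dimensions over $t\geq1$, we get
\[
W_k(v_Y)\geq W_k(v)-W_{k-1}(v)-v(s)\,h^0(X,(k-1)H).
\]
Now sum over $1\leq k\leq K$, divide by $H^nK^{n+1}/(n+1)!$, and let $K\to\infty$.
The left side tends to $nS(H|_Y;v_Y)$ and the right side to $(n+1)S(H;v)-v(s)$.
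\end{proof}

\subsection{Outline of the proof}
On an open subset of $X_m$, the Pl\"ucker coordinates are the minors of a Hankel matrix.
Their leading monomials span a polytope whose volume accounts for the whole degree of $X_m$.
For the torus invariant valuations that we use, $S(H;v)$ is therefore bounded below in terms of the barycenter of this polytope.
Applied to a linear subspace $\bP^m\subset X_m$, this gives Theorem~\ref{thm:three}.

For Theorem~\ref{thm:two}, we take a weighted blow-up of a point of $X_3$ with weights $(1,1,2,2,3,3)$.
We show that a general hyperplane section of weighted order $3$ at this point is smooth, although these sections have two planes as base locus.
Proposition~\ref{prop:section} then shows that the induced blow-up with weights $(1,1,2,2,3)$ destabilizes it.

\section{Geometry of odd bisymplectic Grassmannians}\label{sect:geom}

Fix $m\geq2$ and put $n=2m$.
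Let $V=V_a\oplus V_b$, where $V_a$ has basis $a_0,\dots,a_m$ and $V_b$ has basis $b_0,\dots,b_{m-1}$.
Define alternating forms $\omega'$, $\omega''$ that vanish on $V_a$ and on $V_b$ and satisfy
\[
\omega'(a_j,b_i)=\delta_{j,i},\qquad \omega''(a_j,b_i)=\delta_{j,i+1}.
\]
A general pair of alternating forms on $V$ is congruent to this one.
Indeed, the forms of rank less than $2m$ have codimension three, so a general pencil has constant rank $2m$.
Its Kronecker normal form \cite{Tho91} then has a single block, which is the one above.

Let $\sU$ be the tautological subbundle on $\Gr(m,V)$.
Then $X\coloneqq X_m$ is the zero scheme of the section $(\omega',\omega'')$ of $(\bigwedge^2\sU^*)^{\oplus2}$.
We denote the Pl\"ucker class by $H$.
Note that $X$ contains the linear space
\[
Z\coloneqq\Gr(m,V_a)\simeq\bP^m.
\]

\subsection{Basic invariants}

\begin{proposition}\label{prop:basic}
The variety $X$ is a connected manifold of dimension $n$, and
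\[
\Pic(X)=\bZ H,\qquad -K_X=3H,\qquad H^n=E_n.
\]
\end{proposition}

\begin{proof}
The section is general and the bundle is globally generated.
So $X$ is smooth of pure dimension $m(m+1)-m(m-1)=n$, and adjunction gives $-K_X=(2m+1-2(m-1))H=3H$.

Let $\bG_m$ act with weight $1$ on $V_a$ and weight $0$ on $V_b$. It rescales both forms, so it acts on $X$.
The fixed locus is the disjoint union of the sets
\[
F_j=\{U=U_a\oplus U_b\in X\mid U_a\subset V_a,\ U_b\subset V_b,\ \dim U_a=j\}.
\]
At $U\in F_j$, the part of $T_UX$ of negative weight is the kernel of the surjection
\[
\Hom(U_a,V_b/U_b)\longrightarrow\Bigl({\textstyle\bigwedge^2}U_a^*\Bigr)^{\oplus2}.
\]
Its dimension is $j^2-j(j-1)=j$.
The Bia{\l}ynicki-Birula decomposition thus gives $b_i(X)=\sum_jb_{i-2j}(F_j)$ for the Betti numbers.

The set $F_0$ is the point $V_b$.
A line spanned by $\sum c_ja_j$ occurs as $U_a$ for a point of $F_1$ exactly when $(c_0,\dots,c_{m-1})$ and $(c_1,\dots,c_m)$ are linearly dependent, and it then determines $U_b$.
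So $F_1$ maps bijectively onto a rational normal curve, and it is connected.
Hence $X$ is connected with second Betti number one.
As $X$ is Fano, $\Pic(X)\simeq\bZ$. The class $H$ is a generator because $Z$ contains lines.

The top Chern class of $\bigwedge^2\sU^*$ is the Schubert class $\sigma_\lambda$ with $\lambda=(m-1,\dots,1,0)$.
The partition complementary to $\lambda$ is $\lambda^\vee=(m+1,m,\dots,2)$.
By Pieri's rule, $H^n=\int\sigma_\lambda^2\sigma_1^n$ counts the standard tableaux of shape $\lambda^\vee/\lambda$.
This shape has $m$ rows of two boxes, and consecutive rows share one column.
Its standard tableaux are the alternating permutations of $n$ letters, and there are $E_n$ of these.
\end{proof}

\subsection{Sections and the zigzag polytope}
Consider the open set where $U$ has a basis $b_i+\sum_jM_{ij}a_j$ $(0\leq i\leq m-1)$.
The isotropy conditions are
\[
M_{ik}=M_{ki},\qquad M_{i,k+1}=M_{k,i+1}\qquad(0\leq i,k\leq m-1).
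\]
They say that $M=(z_{i+j})$ is an $m\times(m+1)$ Hankel matrix.
So this open subset of $X$ is $\bC^n$ with coordinates $z_0,\dots,z_{n-1}$.
On it the Pl\"ucker coordinates are, up to sign, the minors of $M$ of all sizes, including the empty minor $1$.

Define the \emph{zigzag polytope}
\[
P_n\coloneqq\{(x_0,\dots,x_{n-1})\in\bR_{\geq0}^n\mid x_i+x_{i+1}\leq1\text{ for }0\leq i\leq n-2\},
\]
and write $|x|=\sum x_i$ and $e_n=E_n/n!$.
The volume formula below is classical; see \cite{Sta86}.

\begin{proposition}\label{prop:mean}
We have $\vol(P_n)=e_n$, and the mean value of $|x|$ on $P_n$ is
\[
\mu_n=\frac{n+1}{2}-\frac{(n+2)e_{n+2}}{2e_n}
=\frac{n+1}{2}-\frac{E_{n+2}}{2(n+1)E_n}.
\]
In particular, $\mu_6=802/427$.
\end{proposition}

\begin{proof}
Put $f_0=1$ and $f_{i+1}(x)=\int_0^{1-x}f_i(y)\,dy$.
The slice $\{x_i=x\}$ of $P_n$ has volume $f_i(x)f_{n-1-i}(x)$.
The series $\Phi(x,t)=\sum_if_i(x)t^i$ is the unique power series solution of $\Phi(x,t)=1+t\int_0^{1-x}\Phi(y,t)\,dy$, so
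\[
\Phi(x,t)=\frac{\cos tx+\sin t(1-x)}{\cos t}.
\]
Therefore $\vol(P_n)=\int_0^1f_{n-1}=f_n(0)=e_n$.

Next, $\int_{P_n}|x|\,dx$ is the coefficient of $t^{n-1}$ in $\int_0^1x\,\Phi(x,t)^2\,dx$.
Since $n$ is even, we only need the part that is odd in $t$. This part is
\[
\int_0^1x\,\frac{\sin t+\sin t(1-2x)}{\cos^2t}\,dx
=\frac12\left((\sec t)'-\frac{(\sec t)'}{t^2}+\frac{\sec t}{t}\right).
\]
The coefficient of $t^{n-1}$ is $\frac12\bigl(ne_n-(n+2)e_{n+2}+e_n\bigr)$, as required.
\end{proof}

\begin{proposition}\label{prop:S}
Let $v$ be a valuation of $X$, and let $c,c_0,\dots,c_{n-1}\in\bR$.
Suppose that the Pl\"ucker coordinate given by any minor of $M$ with diagonal entries $z_{i_1},\dots,z_{i_j}$ has value at least $c-c_{i_1}-\dots-c_{i_j}$. Then
\[
S(H;v)\geq c-\frac1{\vol(P_n)}\int_{P_n}\sum_ic_ix_i\,dx.
\]
\end{proposition}

\begin{proof}
We use the leading terms of Hankel minors, as in \cite{Con98}.
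Take the lexicographic order with $z_0>z_1>\cdots$.
In a square submatrix of $M$, the variable of smallest index occurs only in the upper left corner.
By induction, the leading monomial of a minor is the product of its diagonal entries.

Call $J\subset\{0,\dots,n-1\}$ \emph{sparse} if it contains no two consecutive integers.
For such $J$, the minor with rows $\lfloor i/2\rfloor$ and columns $\lceil i/2\rceil$ $(i\in J)$ has leading monomial $\prod_{i\in J}z_i$.

Every $u\in kP_n\cap\bZ^n$ is a sum of indicator vectors of sparse sets $J_1,\dots,J_k$: put an even index $i$ in the first $u_i$ sets, and an odd index $i$ in the last $u_i$ sets.
The product of the corresponding Pl\"ucker coordinates is a section $g_u\in H^0(kH)$ with leading monomial $z^u$ and
\[
v(g_u)\geq kc-\sum_ic_iu_i.
\]
The $g_u$ are linearly independent.
By Propositions~\ref{prop:basic} and~\ref{prop:mean}, $h^0(kH)=\vol(P_n)k^n+O(k^{n-1})$.
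Now apply \eqref{eq:indep}, divide by $k\,h^0(kH)$, and let $k\to\infty$.
\end{proof}

\section{Proofs of the theorems}\label{sect:proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $m=3$. Give the basis of $V$ the following weights:
\[
\begin{array}{c|ccccccc}
 &a_0&a_1&a_2&a_3&b_2&b_1&b_0\\ \hline
w&0&1&2&3&3&4&5
\end{array}
\]
For a set $I$ of three basis vectors, let $p_I$ be the Pl\"ucker coordinate and $w(I)$ the sum of the weights.
Let $\Lambda\subset H^0(X,H)$ be the span of the $p_I$ with $w(I)\geq6$.
Take a general $s\in\Lambda$ and put
\[
Y\coloneqq\{s=0\}\subset X.
\]

\begin{proposition}\label{prop:smooth}
The divisor $Y$ is smooth.
\end{proposition}

\begin{proof}
We first find the base locus of $\Lambda$.
There are six sets $I$ with $w(I)\leq5$, and all contain $a_0$.
So a base point has Pl\"ucker vector $a_0\wedge\eta$, where $\eta$ is decomposable and
\[
\eta=a_1\wedge(\eta_1a_2+\eta_2a_3+\eta_3b_2+\eta_4b_1)+a_2\wedge(\eta_5a_3+\eta_6b_2).
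\]
Isotropy for $\omega'$ gives $\eta_4+\eta_6=0$.
The equation $\eta\wedge\eta=0$ gives $\eta_4\eta_6=0$ and $\eta_3\eta_5=\eta_2\eta_6$.
Hence $\eta_4=\eta_6=\eta_3\eta_5=0$, and the base locus is the union of the planes
\[
\Pi_1=\{U\mid a_0\in U\subset V_a\},\qquad
\Pi_2=\{U\mid\langle a_0,a_1\rangle\subset U\subset V_a\oplus\langle b_2\rangle\}.
\]
Outside these planes $Y$ is smooth by Bertini's theorem.

The coordinate $p_{a_1a_2a_3}$ belongs to $\Lambda$.
So $s$ restricts to a nonzero linear form on $Z\simeq\bP^3$, and $Y$ is smooth along $\Pi_1\subset Z$.

It remains to treat $\Pi_2\setminus\Pi_1$.
For a base point $U$, let $\rho(U)$ be the rank of the differential $\Lambda\to T_U^*X\otimes H|_U$.
We claim that $\rho(q)\geq3$ for $q=\langle a_0,a_1,b_2\rangle$.
Let
\[
\varphi\in T_qX\subset\Hom(q,\langle a_2,a_3,b_0,b_1\rangle)
\]
be killed by the differentials of all members of $\Lambda$.
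The coefficient of a basis vector $e'$ in $\varphi(e)$ is, up to sign, the differential of a Pl\"ucker coordinate of weight $4-w(e)+w(e')$.
So it vanishes whenever $w(e')-w(e)\geq2$. Thus
\[
\varphi(a_0)=0,\qquad\varphi(a_1)=t_1a_2,\qquad\varphi(b_2)=t_2a_2+t_3a_3+t_4b_1.
\]
Since $\varphi$ is tangent to $X$, we also have
\[
0=\omega'(\varphi(a_1),b_2)+\omega'(a_1,\varphi(b_2))=t_1+t_4.
\]
These $\varphi$ form a space of dimension at most $3$, and $\dim X=6$. This proves the claim.

The $\bG_m$-action in the proof of Proposition~\ref{prop:basic} preserves $\Lambda$.
Every point of $\Pi_2\setminus\Pi_1$ has the form $\langle a_0,a_1,b_2+xa_2+ya_3\rangle$, so its orbit has $q$ in its closure.
By semicontinuity, $\rho\geq3$ on $\Pi_2\setminus\Pi_1$.
Being singular at a given point of this surface therefore imposes at least three linear conditions on $\Lambda$.
Hence a general member is singular at none of its points.
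\end{proof}

The Lefschetz theorem, adjunction and Proposition~\ref{prop:basic} now give
\[
\Pic(Y)=\bZ H,\qquad -K_Y=2H,\qquad H^5=E_6=61.
\]

Next we define the valuations.
Near $o=\langle a_0,a_1,a_2\rangle$, a subspace has a unique basis
\[
a_i+\alpha_ia_3+\sum_{k=0}^2\beta_{ik}b_k\qquad(i=0,1,2).
\]
Give $\alpha_i$ the weight $3-i$ and $\beta_{ik}$ the weight $5-i-k$.
Then $p_I/p_{a_0a_1a_2}$ is weighted homogeneous of degree $w(I)-3$.
Isotropy for $\omega'$ means $\beta_{ik}=\beta_{ki}$. Given this, isotropy for $\omega''$ means
\begin{align*}
\beta_{00}&=\alpha_0\beta_{12}-\alpha_1\beta_{02},\\
\beta_{01}&=\alpha_0\beta_{22}-\alpha_2\beta_{02},\\
\beta_{11}&=\beta_{02}+\alpha_1\beta_{22}-\alpha_2\beta_{12}.
\end{align*}
These equations are weighted homogeneous.
They show that $\alpha_0,\alpha_1,\alpha_2,\beta_{02},\beta_{12},\beta_{22}$ are coordinates on $X$ at $o$.
Let $v$ be the monomial valuation with weights $(3,2,1,3,2,1)$ in these coordinates. Then
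\[
v(p_I)\geq w(I)-3.
\]

The minor of $M$ with row set $R$ and column set $C$ corresponds to $I=\{b_i\mid i\notin R\}\cup\{a_j\mid j\in C\}$.
If its diagonal entries are $z_{i_1},\dots,z_{i_l}$, then
\[
w(I)-3=9-\sum_{i\in R}(5-i)+\sum_{j\in C}j=9-\sum_{t=1}^l(5-i_t).
\]
So Proposition~\ref{prop:S} applies with $c=9$ and $c_i=5-i$.
The polytope $P_6$ is symmetric under $x_i\leftrightarrow x_{5-i}$, so the mean of $\sum(5-i)x_i$ is $\frac52\mu_6$. Hence
\begin{equation}\label{eq:SX}
S(H;v)\geq9-\frac52\cdot\frac{802}{427}=\frac{1838}{427}.
\end{equation}

Every member of $\Lambda$ has value at least $3$, and $p_{a_1a_2a_3}/p_{a_0a_1a_2}=\pm\alpha_0$.
As $s$ is general, its local equation has the form
\[
s=\epsilon\,\alpha_0+h(\alpha_1,\alpha_2,\beta_{02},\beta_{12},\beta_{22}),
\]
where $\epsilon$ is a unit at $o$ and $v(h)\geq3$.
Thus $v(s)=3$, and $\alpha_1,\alpha_2,\beta_{02},\beta_{12},\beta_{22}$ are local coordinates on $Y$ at $o$.
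Let $v_Y$ be the monomial valuation of $Y$ with weights $(2,1,3,2,1)$ in these coordinates. Then
\[
A_Y(v_Y)=2+1+3+2+1=9.
\]
On $Y$ we have $\alpha_0=-h/\epsilon$, so $v_Y(\alpha_0)\geq3$.
It follows that $v_Y(g|_Y)\geq v(g)$ for every section $g$.
By Proposition~\ref{prop:section} and \eqref{eq:SX},
\[
2S(H|_Y;v_Y)\geq\frac26\left(7\cdot\frac{1838}{427}-3\right)=\frac{1655}{183}.
\]
Since $9=1647/183$, we conclude that $\delta(Y)\leq1647/1655$. \qed

\subsection{Proof of Theorem~\ref{thm:three}}
The dimension, Picard number and index are given by Proposition~\ref{prop:basic}.
Let $v=\ord_Z$, so that $A_X(v)=m=n/2$.
A minor of $M$ of size $j$ corresponds to a Pl\"ucker coordinate involving $m-j$ of the vectors $b_i$.
This coordinate vanishes to order at least $m-j$ along $Z$.
Put $\theta=e_{n+2}/e_n$.
Proposition~\ref{prop:S} with $c=m$ and $c_i=1$ gives
\[
S(H;v)\geq m-\mu_n=\frac{(n+2)\theta-1}{2}.
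\]

The partial fraction expansion of the secant gives, for even $n$,
\[
e_n=2\left(\frac2\pi\right)^{n+1}\sum_{l=0}^\infty\frac{(-1)^l}{(2l+1)^{n+1}}.
\]
The alternating sum lies between $1-3^{-n-1}$ and $1$.
Hence $\theta\to4/\pi^2$, and $\theta>(4/\pi^2)(1-3^{-7})>2/5$ for $n\geq4$. Therefore
\[
\delta(X)\leq\frac{n}{3\bigl((n+2)\theta-1\bigr)}<\frac{5n}{6n-3}\leq\frac{20}{21}.
\]
The first bound is the one in the theorem, and it tends to $\pi^2/12$. \qed

\section{Remarks}\label{sect:remarks}

\subsection{Remark on the value of $\mu_6$}
The margin in Theorem~\ref{thm:two} is small, so we also compute $\mu_6$ directly. We have
\begin{gather*}
f_1=1-x,\qquad f_2=\frac{1-x^2}{2},\qquad f_3=\frac{2-3x^2+x^3}{6},\\
f_4=\frac{5-6x^2+x^4}{24},\qquad f_5=\frac{16-20x^2+5x^4-x^5}{120}.
\end{gather*}
For $i=0,1,2$, the integrals $\int_0^1xf_if_{5-i}\,dx$ are $155/5040$, $117/5040$ and $129/5040$.
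Since $\vol(P_6)=427/5040$, the barycenter of $P_6$ is
\[
\frac1{427}(155,117,129,129,117,155),
\]
and its coordinates add up to $802/427$.

\subsection{Remark on index one}
A second hyperplane section of $X_3$ has index one, but our estimate does not destabilize it.
Removing the other coordinate of weight $3$ leaves log discrepancy $6$, while a second use of the formula in Proposition~\ref{prop:section} yields only the lower bound $1472/305<6$ for $S$.
We do not know whether every Fano manifold with $\Pic(X)=\bZ K_X$ is K-semistable.

\begin{thebibliography}{Fuj19b}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023).

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

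\bibitem[CR26]{CR26} I.~Cheltsov and J.~Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem[Con98]{Con98} A.~Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. \textbf{138} (1998).

\bibitem[Del20]{Del20} T.~Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020).

\bibitem[Fuj17]{Fuj17} K.~Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017).

\bibitem[Fuj19a]{Fuj19a} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[Fuj19b]{Fuj19b} K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[Kan21]{Kan21} A.~Kanemitsu, \emph{K\"ahler-Einstein metrics on Pasquier's two-orbits varieties}, arXiv preprint (2021).

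\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[OO13]{OO13} Y.~Odaka and T.~Okada, \emph{Birational superrigidity and slope stability of Fano manifolds}, Math. Z. \textbf{275} (2013).

\bibitem[Pas09]{Pas09} B.~Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. \textbf{344} (2009).

\bibitem[ST]{ST} T.~Sano and L.~Tasin, \emph{Delta invariants of weighted hypersurfaces}, arXiv preprint (2024).

\bibitem[Sta86]{Sta86} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986).

\bibitem[Tho91]{Tho91} R.~C.~Thompson, \emph{Pencils of complex and real symmetric and skew matrices}, Linear Algebra Appl. \textbf{147} (1991).

\end{thebibliography}
\end{document}
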